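\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\defn#1{\textbf{\textit{\boldmath #1}}}
\tikzset{dot/.style={fill,circle,minimum size=2mm,inner sep=0},
         gadget/.style={draw,rounded corners,font=\footnotesize}}

\title{The Game Chromatic Index is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We prove that the edge-coloring game, which defines the game chromatic
  index of a graph, is PSPACE-complete.
  For every fixed $k \ge 21$, it is PSPACE-complete to decide whether a simple
  bipartite graph of maximum degree $k$ has game chromatic index $k$ or $k+1$.
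  To our knowledge, not even NP-hardness was known, even for general graphs
  with the number of colors given as part of the input.
\end{abstract}

\section{Introduction}

In 1981, Martin Gardner told his readers about a game of Steven Brams in which
two people color a map together, although only one of them wants to finish
\cite{Gar81}.
Ten years later, Bodlaender rediscovered the game on the vertices of an
arbitrary graph, and asked how hard it is to tell who wins \cite{Bod91}.

The \defn{edge-coloring game}, introduced by Lam, Shiu, and Xu \cite{LSX99} and
by Cai and Zhu \cite{CZ01}, is the same contest played on edges.
Alice and Bob start with an uncolored graph $G$ and a palette of colors.
They take turns coloring one edge, never repeating a color at a vertex.
Alice wins if the whole graph gets colored, and Bob wins if they get stuck.
The \defn{game chromatic index} $\chi'_g(G)$ is the size of the smallest
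palette with which Alice can win.
It lies between $\Delta$ and $2\Delta-1$, where $\Delta$ is the maximum degree.

Equivalently, the players color the vertices of the line graph of $G$.
Line graphs leave little room for gadgets: the neighborhood of a vertex is
covered by two cliques, and Alice can rescue any one endangered edge of $G$
simply by coloring it.

\paragraph{Related work.}
Most work on the game chromatic index concerns bounds.
Cai and Zhu \cite{CZ01} proved $\chi'_g \le \Delta+3d-1$ for $d$-degenerate
graphs.
Forests with $\Delta \ge 5$ satisfy $\chi'_g \le \Delta+1$ \cite{EFHK04,And06}.
Beveridge, Bohman, Frieze, and Pikhurko \cite{BBFP08} conjectured a general
bound of $(2-\varepsilon)\Delta$, which Keusch \cite{Keu18} proved when $\Delta$
is at least a large multiple of $\log |V(G)|$.

Without an opponent, deciding whether $\Delta$ colors suffice is NP-complete
\cite{Hol81}, and for bipartite graphs the answer is always yes by
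K\H{o}nig's theorem.
For the game on vertices, Costa, Pessoa, Sampaio, and Soares \cite{CPSS20}
answered Bodlaender's question by proving PSPACE-completeness, with the number
of colors as part of the input; see \cite{MMS19} for variants.
This is the closest earlier result, but it does not cover line graphs.
We know of no hardness result for the game on edges.

\paragraph{Results.}
We settle the complexity of the game chromatic index.
For every fixed $k \ge 21$, deciding whether $\chi'_g(G) \le k$ is
PSPACE-complete (Corollary~\ref{cor:main}).
Our graphs are simple and bipartite, have maximum degree $k$, and have no
precolored edges.
Alice can always win on them with $k+1$ colors, so the difficulty lies in
telling $\Delta$ from $\Delta+1$.

The proof passes through a colorless game that we call \defn{Bomb Squad}, in
which Bob marks edges and Alice must defuse each vertex before it collects too
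many marks.
We show that Bomb Squad is PSPACE-complete on graphs of bounded degree, and
that the edge-coloring game simulates it once a suitable tree is attached to
every vertex.
The main component of these trees is a \defn{fuse}, which lets Bob get one edge
colored, avoiding a color of his choice, without giving Alice a free move.

Two of our techniques have precedents.
Demaine and Diomidov \cite{DD21} make Nimstring simulate a simpler edge-removal
game by attaching a penalty gadget to every vertex, and they transfer
strategies between games by reading stray moves as skips.
Lemma~\ref{lem:simulate} uses both devices, with different gadgets.
Gledel, Oijid, Tavenas, and Thomass\'e \cite{GOTT24} enforce the order of play
in their Paired SAT game by making a premature move reveal a bit that the
opponent can exploit.
The guess tokens in Theorem~\ref{thm:squad} work on that principle.
The only hardness result that we assume is the one for quantified Boolean
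formulas \cite{SM73}.

\section{The Edge-Coloring Game}

All graphs are finite and simple.

\begin{definition}[Edge-Coloring Game]
  The game is played on an initially uncolored graph with a given number of
  colors.
  Alice and Bob alternate turns, with Alice first.
  A move gives an uncolored edge a color that appears on no adjacent edge.
  When no move is possible, Alice wins if all edges are colored, and Bob wins
  otherwise.
\end{definition}

A color is \defn{present} at a vertex if an incident edge has that color, and
\defn{missing} there otherwise.
An edge \defn{sees} the colors of its adjacent edges.
An uncolored edge that sees every color is \defn{dead}.
Dead edges stay dead, so Bob wins exactly when some edge is killed.

Fix an integer $k \ge 4$.
The game has $k$ colors unless we say otherwise.

\begin{definition}[Fuse]
  A \defn{fuse} attached to a vertex $v$ is the following tree, whose vertices
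  other than $v$ are new (Figure~\ref{fig:fuse}).
  Its center $p$ has $k$ incident edges, called \defn{spokes}.
  The \defn{tips} of a spoke $py$ are the other edges at $y$.
  \begin{itemize}
    \item One spoke has no tips.
    \item Each of $k-2$ spokes has two tips, both pendant edges.
    \item The last spoke $px$ is the \defn{outer} spoke.
      Its only tip is the edge $xv$, called the \defn{wick}.
  \end{itemize}
\end{definition}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[thick]
    \node[dot,label=above right:$p$] (p) at (0,0) {};
    \node[dot,label=above:$x$] (x) at (2.4,0) {};
    \node[dot,label=above:$v$] (v) at (4.2,0) {};
    \node[dot] (l) at (0,1.1) {};
    \draw (l) -- (p) -- node[below] {\footnotesize outer spoke} (x)
          -- node[below] {\footnotesize wick} (v);
    \foreach \h in {-1,0,1} {
      \draw (p) -- (-1.5,\h) node[dot] {};
      \draw (-1.5,\h) -- (-2.6,\h+0.25) node[dot] {};
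      \draw (-1.5,\h) -- (-2.6,\h-0.25) node[dot] {};
    }
  \end{tikzpicture}
  \caption{A fuse attached to $v$, for $k=5$.}
  \label{fig:fuse}
\end{figure}

An uncolored spoke is \defn{heavy} if it has two uncolored tips, and
\defn{light} otherwise.
It is \defn{clean} if every color on its tips is present at $p$.
A clean spoke can take any color missing at $p$, so it is not dead.
A fuse is \defn{stable} if all its uncolored spokes are clean and either
\begin{enumerate}[(S1)]
  \item at least two spokes are light, or
  \item at most one spoke is uncolored, and such a spoke has no uncolored tip.
\end{enumerate}
Stability depends only on the colors inside the fuse.
An uncolored fuse is stable, and our first lemma says that Alice can keep it so.

\begin{lemma} \label{lem:stable}
  Suppose there are at least $k$ colors.
  \begin{enumerate}[(a)]
    \item After any move in a stable fuse, either the fuse is still stable or
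      one more move in it restores stability.
    \item A stable fuse with an uncolored spoke has a move that leaves it
      stable.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Under (S2), every move preserves stability.
  Under (S1), only two kinds of move can destroy it.
  \begin{itemize}
    \item The move colors a spoke and leaves exactly one light spoke.
      If a heavy spoke remains, give one of its tips the color just used.
      That spoke becomes light and stays clean, restoring (S1).
      Otherwise, color the only remaining spoke, obtaining (S2).
    \item The move gives a tip of an uncolored spoke $f$ a color $\alpha$
      missing at $p$.
      Now $f$ is light.
      Choose another uncolored spoke $h$, heavy if possible, and color it
      $\alpha$.
      This is legal because $h$ is clean, and it makes $f$ clean again.
      At least two light spokes remain, unless $f$ and $h$ were the only
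      uncolored spokes.
      In that case $f$ was already light before its tip was colored, so it has
      no uncolored tip and (S2) holds.
  \end{itemize}

  (b) Under (S2), color the last spoke.
  Under (S1) with at least three uncolored spokes, color one so that two light
  spokes remain.
  Otherwise exactly two spokes are uncolored, both light.
  Let $f$ be one that is not the outer spoke.
  If $f$ has no uncolored tip, color the other spoke, obtaining (S2).
  If $f$ has an uncolored tip, that tip sees only one color, so it can take one
  of the $k-2 \ge 2$ colors present at $p$.
\end{proof}

With exactly $k$ colors, the number of colors missing at $p$ equals the number
of uncolored spokes.
This lets Bob punish Alice if she runs short of light spokes.

\begin{lemma} \label{lem:collapse}
  Suppose that it is Bob's turn, and some fuse has at least one heavy spoke and
  at most one light spoke.
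  If it has exactly one of each, suppose also that a tip of the light spoke can
  legally take a color missing at $p$.
  Then Bob can win.
\end{lemma}

\begin{proof}
  We use induction on the number $r$ of uncolored spokes.
  If $r=1$, Bob kills the heavy spoke by giving one of its tips the color
  missing at $p$.

  Suppose $r=2$.
  Let $f$ be a heavy spoke and $h$ the other uncolored spoke.
  Whether $h$ is heavy or light, it has a tip $t$ that can take a color
  $\alpha$ missing at $p$.
  Let $\beta$ be the other missing color.
  Bob colors a tip of $f$ with $\alpha$, so that $f$ can take only $\beta$.
  He threatens to color the second tip of $f$ with $\beta$, so Alice must color
  $f$ or that tip.
  Neither edge is adjacent to $t$.
  If she colors $f$, Bob kills $h$ by coloring $t$ with $\alpha$.
  If she colors the tip, Bob kills $f$ by coloring $h$ with $\beta$.
  Should this last move be illegal, $h$ already sees $\beta$, and he kills $h$
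  by coloring $t$ with $\alpha$.

  Suppose $r \ge 3$ and no edge is dead yet.
  Bob colors the light spoke if there is one, and a heavy spoke otherwise.
  At least two uncolored spokes remain, all heavy.
  Alice's reply colors at most one of them or makes at most one of them light.
  If she makes one light, its remaining tip sees only one color, and so can
  take a color missing at $p$.
  Thus the induction hypothesis applies.
\end{proof}

Now we can show what a fuse does for Bob.

\begin{lemma} \label{lem:burn}
  Suppose that it is Bob's turn, an entirely uncolored fuse is attached to a
  vertex $v$ of degree at most $k-1$, and color $\alpha$ is missing at $v$.
  Then Bob can force either a win or a position in which it is again his turn,
  the wick has a color other than $\alpha$, and all intervening moves were
  inside the fuse.
\end{lemma}

\begin{proof}
  At most $k-2$ colors are present at $v$, so a second color $\beta$ is missing
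  there.
  For $m \ge 1$, let $P_m$ denote the following situation:
  it is Alice's turn;
  the uncolored spokes are the outer spoke and $m$ heavy spokes;
  the wick is uncolored;
  $\alpha$ and $\beta$ are missing at $p$;
  and all intervening moves were inside the fuse.
  Bob reaches $P_{k-2}$ by giving the spoke with no tips a color other than
  $\alpha$ and $\beta$.

  First we show that, from $P_m$ with $m \ge 2$, Bob wins or reaches $P_{m-1}$.
  \begin{itemize}
    \item Suppose Alice does not color a tip of a heavy spoke.
      Then at least one heavy spoke and at most one light spoke remain.
      If exactly one of each remains, then $m=2$ and she colored a heavy spoke.
      In that case one of $\alpha,\beta$ is still missing at both $p$ and $v$,
      and the wick can take it.
      So Bob wins by Lemma~\ref{lem:collapse}.
    \item Suppose Alice colors a tip of a heavy spoke $f$, and $f$ can still
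      take a color other than $\alpha$ and $\beta$.
      Bob gives $f$ such a color, reaching $P_{m-1}$.
    \item There are $m+1$ colors missing at $p$.
      So the only other possibility is that $m=2$, the missing colors are
      $\alpha,\beta,\gamma$, and Alice colored a tip of a heavy spoke $f$ with
      $\gamma$.
      Bob colors its other tip with $\alpha$, so that $f$ can take only $\beta$.
      If Alice now colors $f$, then Lemma~\ref{lem:collapse} applies, because
      the wick can take $\alpha$.
      If she uses $\beta$ on another spoke, $f$ is dead.
      After any other reply, one of the two other spokes is still uncolored and
      has no colored tip, and Bob kills $f$ by coloring that spoke $\beta$.
  \end{itemize}

  It remains to consider $P_1$.
  Let $f$ be the heavy spoke.
  The colors missing at $p$ are exactly $\alpha$ and $\beta$, and Alice has the
  following moves.
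  \begin{itemize}
    \item She colors the wick.
      If she avoids $\alpha$, we have the desired position.
      If she uses $\alpha$, Bob kills the outer spoke by coloring $f$ with
      $\beta$.
    \item She colors a tip of $f$ with $\alpha$ or $\beta$.
      Bob kills $f$ by giving its other tip the other color.
    \item She colors a tip of $f$ with any other color.
      Bob colors the wick $\beta$.
      If Alice replies inside the fuse, we have the desired position.
      If not, Bob kills the outer spoke by coloring $f$ with $\alpha$.
    \item She colors $f$.
      Bob kills the outer spoke by giving the wick the last color missing
      at $p$.
    \item She colors the outer spoke or an edge outside the fuse.
      In the first case only the heavy spoke $f$ remains.
      In the second, the wick can still take one of $\alpha,\beta$.
      Either way, Bob wins by Lemma~\ref{lem:collapse}.
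      \qedhere
  \end{itemize}
\end{proof}

\section{Bomb Squad}

Fuses allow us to forget about colors and just count edges.

\begin{definition}[Bomb Squad]
  The game is played on a nonempty graph $H$ in which each vertex $u$ has an
  integer \defn{capacity} $c(u)$ with $1 \le c(u) \le \deg_H(u)$.
  Initially all edges are unmarked and all vertices are \defn{live}.
  In each round, Bob \defn{marks} an unmarked edge, and then Alice either
  passes or \defn{defuses} one vertex, which stops being live but stays in the
  graph.
  A vertex $u$ is \defn{full} if at least $c(u)$ of its edges are marked.
  Bob wins if some vertex is both full and live at the end of a round.
  Alice wins if the edges run out without this happening.
\end{definition}

We implement a vertex of capacity $c$ by the following gadget.

\begin{definition}[Bomb]
  For $1 \le c \le k-2$, a \defn{$c$-bomb} attached to a \defn{root} vertex $u$
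  is the following tree, whose vertices other than $u$ are new
  (Figure~\ref{fig:bomb}).
  It has a pendant edge at $u$, called the \defn{pin}, a \defn{main edge} $uv$,
  and $k-1-c$ further edges at $v$.
  \begin{itemize}
    \item If $c=1$, these edges are the wicks of $k-2$ fuses attached to $v$.
    \item If $c \ge 2$, these edges are called \defn{feeds}.
      For each feed $vw$, an \defn{inner} $1$-bomb is attached to $w$.
  \end{itemize}
  The fuses and inner bombs count as part of the bomb.
\end{definition}

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[thick]
    \node[dot,label=left:$u$] (u) at (0,0) {};
    \node[dot] (q) at (0,1) {};
    \node[dot,label=below:$v$] (v) at (1.6,0) {};
    \node[gadget] (a) at (3.2,0.8) {fuse};
    \node[gadget] (b) at (3.2,-0.8) {fuse};
    \node at (3.2,0.1) {$\vdots$};
    \draw (q) -- node[left] {\footnotesize pin} (u)
          -- node[above] {\footnotesize main} (v) (v) -- (a) (v) -- (b);
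    \begin{scope}[xshift=6cm]
      \node[dot,label=left:$u$] (u2) at (0,0) {};
      \node[dot] (q2) at (0,1) {};
      \node[dot,label=below:$v$] (v2) at (1.6,0) {};
      \node[dot,label=above:$w$] (w1) at (3,0.8) {};
      \node[dot] (w2) at (3,-0.8) {};
      \node[gadget,anchor=west] at (3.05,0.8) {$1$-bomb};
      \node[gadget,anchor=west] at (3.05,-0.8) {$1$-bomb};
      \node at (3.7,0.1) {$\vdots$};
      \draw (q2) -- node[left] {\footnotesize pin} (u2)
            -- node[above] {\footnotesize main} (v2)
            (v2) -- node[above,sloped] {\footnotesize feed} (w1) (v2) -- (w2);
    \end{scope}
  \end{tikzpicture}
  \caption{A $1$-bomb (left) and a $c$-bomb for $c \ge 2$ (right).}
  \label{fig:bomb}
\end{figure}

\begin{lemma} \label{lem:detonate}
  Suppose that it is Bob's turn, some $c$-bomb is entirely uncolored, and at
  least $c$ edges at its root are colored.
  Then Bob can win.
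\end{lemma}

\begin{proof}
  It suffices for Bob to reach a turn at which the main edge $uv$ and the pin
  are uncolored and $uv$ sees at least $k-1$ colors.
  Then either $uv$ is dead, or he kills it by giving the pin the last color.

  Suppose $c=1$, and let $\alpha$ be a color present at $u$.
  Vertex $v$ has degree $k-1$, so Bob can apply Lemma~\ref{lem:burn} to its
  fuses one after another, always with this same $\alpha$.
  Unless he wins along the way, all moves stay inside the fuse being used, and
  the wicks receive $k-2$ distinct colors other than $\alpha$.
  So $uv$ sees at least $k-1$ colors.

  Suppose $c \ge 2$.
  While $uv$ sees fewer than $k-1$ colors, Bob gives an uncolored feed $vw$ a
  color that $uv$ does not see.
  This is legal because the inner bomb at $w$ is still uncolored.
  Alice must reply inside that inner bomb, or else she loses by the case $c=1$.
  Edge $uv$ saw at least $c$ colors at the start, so the $k-1-c$ feeds are
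  enough.
\end{proof}

\begin{lemma} \label{lem:simulate}
  Let $H$ be an instance of Bomb Squad with
  $\deg_H(u)+\deg_H(u') \le k-3$ for every edge $uu'$.
  Form $G$ from two disjoint copies of $H$ by attaching a $c(u)$-bomb to every
  vertex $u$.
  Then $G$ has maximum degree $k$, and the following hold.
  \begin{enumerate}[(a)]
    \item The edge-coloring game on $G$ with $k$ colors has the same winner as
      Bomb Squad on $H$.
    \item If no two vertices with $c(u)<\deg_H(u)$ are adjacent, then Alice wins
      on $G$ with $k+1$ colors.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Every capacity is at most $k-4$, so the bombs are defined.
  The centers of fuses have degree $k$, and all other vertices have smaller
  degree.
  Every edge other than a spoke or a main edge is adjacent to fewer than $k$
  edges, and therefore can never die:
  \begin{center}
    \begin{tabular}{ll}
      type of edge & number of adjacent edges \\ \hline
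      edge $uu'$ of a copy of $H$ & $\deg_H(u)+\deg_H(u')+2 \le k-1$ \\
      pin at a vertex $u$ of a copy of $H$ & $\deg_H(u)+1 \le k-3$ \\
      pin of an inner bomb, or pendant tip & $2$ \\
      feed of a $c$-bomb, where $c \ge 2$ & $(k-1-c)+2 \le k-1$ \\
      wick & $(k-2)+1=k-1$
    \end{tabular}
  \end{center}

  \emph{Suppose Bob wins Bomb Squad.}
  After Alice's first move, he picks the copy of $H$ whose edges and bombs she
  has not touched, and simulates his winning strategy there.
  He reads a move by Alice anywhere in the bomb at $u$ as defusing $u$, and any
  other move as a pass.
  Thus the bombs of live vertices are entirely uncolored.
  He also keeps every marked edge colored, by playing each turn as follows.
  \begin{enumerate}
    \item If some live vertex $u$ has at least $c(u)$ colored edges, he wins by
      Lemma~\ref{lem:detonate}.
    \item Otherwise the simulated game is not over, and he marks the edge that
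      his strategy prescribes.
      He colors that edge if it is uncolored, and any other uncolored edge of
      this copy of $H$ if not.
      Such an edge exists: some vertex $u$ is live because he is winning, and
      it has fewer than $c(u) \le \deg_H(u)$ colored edges.
  \end{enumerate}
  Step 1 applies at the latest when he wins the simulated game.

  \emph{Suppose Alice wins Bomb Squad.}
  As long as some main edge is uncolored, she simulates her winning strategy
  separately in each copy of $H$, treating its colored edges as marked.
  She maintains the following invariants, which hold initially, after each of
  her moves.
  \begin{itemize}
    \item Every fuse is stable.
    \item If the main edge of a bomb is uncolored, then so is its pin.
      If this is an inner bomb, the feed at its root is uncolored too.
      Otherwise its root is live, and hence not full.
  \end{itemize}
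  By the second invariant, an uncolored main edge of a $c$-bomb has at most
  \[ (c-1)+(k-1-c)=k-2 \]
  colored neighbors.
  So it can still be colored after Bob's next move.

  When the invariants hold and the graph is not fully colored, Alice has a
  \defn{spare move} that preserves them.
  She colors a main edge if one is uncolored.
  Failing that, she applies Lemma~\ref{lem:stable}(b) to a fuse with an
  uncolored spoke.
  If all main edges and spokes are colored, she colors any remaining edge.
  She opens with a spare move, and answers Bob as follows.
  \begin{enumerate}
    \item If he makes a fuse unstable, she repairs it by
      Lemma~\ref{lem:stable}(a).
    \item If he colors the pin of a bomb, or the feed at the root of an inner
      bomb, she colors the main edge of that bomb.
    \item If he colors an edge of a copy of $H$, and her simulated strategy
      replies by defusing $u$, she colors the main edge of the bomb at $u$.
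    \item If no rule above applies, or the prescribed edge is already colored,
      then the invariants still hold and she makes a spare move.
  \end{enumerate}
  Each reply is legal and restores the invariants.
  Under the invariants no edge is dead, so Alice wins.
  This proves (a).

  For (b), note that if $c(u)=\deg_H(u)$, then the main edge at $u$ has exactly
  $k$ adjacent edges, and cannot die with $k+1$ colors.
  Alice drops the second invariant for these bombs, keeping it for their inner
  bombs.
  She plays as above, except that in the simulated game she answers each marked
  edge by defusing its endpoint with $c(u)<\deg_H(u)$, if it has one.
  By assumption there is at most one such endpoint.
  Thus no such vertex has a marked edge while it is live at the end of a round,
  and the same argument shows that no edge dies.
\end{proof}

\section{PSPACE-Hardness}

To use Lemma~\ref{lem:simulate} with a fixed number of colors, we need hard
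instances of Bomb Squad with bounded degrees.
We obtain them from the following problem, which Stockmeyer and Meyer
\cite{SM73} proved PSPACE-complete.

\begin{definition}[QBF]
  The input is a formula
  $\Phi = Q_1 z_1 \cdots Q_n z_n\,(C_1 \land \dots \land C_m)$, where each $Q_j$
  is $\exists$ or $\forall$ and each clause $C_i$ is a disjunction of at most
  three literals.
  The question is whether $\Phi$ is true.
\end{definition}

As usual, we view $\Phi$ as a game.
The variables are set in order, the existential ones by Alice and the universal
ones by Bob, and $\Phi$ is true exactly when Alice can satisfy all clauses.
We may assume $n,m \ge 1$ and two further properties:
\begin{enumerate}[(F1)]
  \item Each literal occurs in at most two clauses.
  \item Any partial assignment that makes a literal true in every clause
    assigns all the variables.
\end{enumerate}
To arrange this, first discard unused variables.
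For each variable $z=z^{(0)}$ with $r \ge 1$ occurrences, replace these
occurrences by new variables $z^{(1)},\dots,z^{(r)}$, quantified existentially
at the end of the prefix.
Add the $r+1$ clauses $\lnot z^{(i)} \lor z^{(i+1)}$, with indices modulo $r+1$.
They force all copies to equal $z$, so truth is preserved, and (F1) holds.
No two of them share a literal, so satisfying them takes $r+1$ true literals on
these $r+1$ variables.
This gives (F2).

\begin{theorem} \label{thm:squad}
  Bomb Squad is PSPACE-complete, even on bipartite graphs in which every vertex
  on one side has degree at most $10$, and every vertex on the other side has
  degree at most $8$ and capacity equal to its degree.
\end{theorem}

\begin{proof}
  The game lasts at most $|E(H)|$ rounds, so it is in PSPACE.
  For hardness, let $\Phi$ be as above.

  One side of $H$ consists of $n+m$ \defn{blocks}.
  Block $j \le n$ represents variable $z_j$, and block $n+i$ checks clause
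  $C_i$.
  Block $j$ is \defn{universal} if $j \le n$ and $Q_j=\forall$.
  It consists of
  \begin{itemize}
    \item two \defn{switches} $s_j^0,s_j^1$, of capacity $2$;
    \item two \defn{value tokens} $t_j^0,t_j^1$, of capacity $1$;
    \item two \defn{guess tokens} $g_j^0,g_j^1$, of capacity $1$; and
    \item if $j \ge 2$, an \defn{escape token} $e_j$, of capacity $1$.
  \end{itemize}
  The vertices on the other side are called \defn{terms}.
  We write each term as the set of its neighbors, and its capacity is its
  degree.
  For all $x,y \in \{0,1\}$ there are the following terms, where the nonexistent
  $e_1$ is omitted.
  \begin{itemize}
    \item For each block $j$, an \defn{answer term}
      \[
        A_j^x =
        \begin{cases}
          \{s_j^x,\ e_j,\ g_j^0,\ g_j^1,\ t_j^x\}
            & \text{if block $j$ is universal,} \\
          \{s_j^x,\ e_j,\ g_j^0,\ g_j^1,\ t_j^0,\ t_j^1\} & \text{otherwise.}
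        \end{cases}
      \]
    \item For each block $j \ge 2$, a \defn{link term}
      \[
        L_j^{y,x} = \{s_{j-1}^y,\ s_j^x,\ e_{j-1},\ g_{j-1}^x,\
                      t_j^0,\ t_j^1,\ g_j^0,\ g_j^1\}.
      \]
    \item For each clause $C_i$, a \defn{clause term}
      \[
        K_i^x = \{s_{n+i}^x,\ e_{n+i}\} \cup
        \{t_j^b : \text{setting $z_j=b$ makes a literal of $C_i$ true}\}.
      \]
  \end{itemize}
  This graph can be built in polynomial time, and each term has degree at
  most $8$.
  Using (F1), the numbers of terms containing each other vertex are at most the
  following.
  \begin{center}
    \begin{tabular}{lcccc}
      & answer & link & clause & total \\ \hline
      switch       & 1 & 4 & 1 & 6 \\
      value token  & 2 & 4 & 4 & 10 \\
      guess token  & 2 & 6 & 0 & 8 \\
      escape token & 2 & 4 & 2 & 8
    \end{tabular}
  \end{center}
  Every token lies in an answer term, and every switch lies in an answer term
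  and a link term, so no capacity exceeds the corresponding degree.

  Before giving the strategies, we sketch the intended play.
  Bob visits the blocks in order, marking an edge $s_j^xA_j^x$ in each.
  This threatens to fill $A_j^x$ by forcing moves.
  Alice parries by defusing a value token $t_j^b$, which sets $z_j=b$.
  In a universal block, only $b=x$ is available.
  If Bob visits block $j$ too early, she defuses $e_j$ instead.
  The link terms allow this only if, in block $j-1$, she also escapes or
  correctly guesses Bob's bit for block $j$.
  She is sure to guess correctly only if Bob has already revealed that bit by
  playing out of order.

  \medskip
  \emph{If $\Phi$ is false, then Bob wins.}
  Call a term \defn{ripe} if it is live and each of its unmarked edges leads to
  a live vertex that is exactly one mark short of full.
  If a term is ripe at the end of a round, Bob wins by marking its unmarked
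  edges one at a time.
  Each mark fills the other endpoint, which Alice must defuse at once, so the
  term is still live at the end of the round in which it becomes full.

  In round $j=1,\dots,n+m$, Bob marks the edge between $s_j^{x_j}$ and
  $A_j^{x_j}$, choosing $x_j$ as follows.
  \begin{enumerate}
    \item If Alice has just defused a guess token $g_{j-1}^b$, he takes
      $x_j=1-b$.
    \item If block $j$ is universal and Alice has defused a value token in
      every earlier block, he takes the value that his winning QBF strategy
      gives $z_j$ after those values.
    \item Otherwise he takes $x_j=0$.
  \end{enumerate}
  He abandons this plan and wins as soon as a round ends with a ripe term.
  By induction, block $j$ and its answer terms are untouched before round $j$.
  So his move makes $A_j^{x_j}$ ripe, and Alice must defuse that term or one of
  its tokens.
  Consequently she defuses at most one token in each block, and no switch, link
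  term, or clause term.
  No edge at a token is marked, and each switch that Bob has used has exactly
  one mark.

  Suppose Alice defuses an escape token, and let $e_j$ be the first.
  The other tokens of block $j$ are live, as is $e_{j-1}$ if it exists.
  Token $g_{j-1}^{x_j}$ is live by Step 1.
  So $L_j^{x_{j-1},x_j}$ is ripe, and Bob wins.

  Suppose instead that all escape tokens survive the $n+m$ rounds.
  The defused value tokens in blocks $1,\dots,n$ define a partial assignment.
  If it is total, then it follows Bob's QBF strategy, because in a universal
  block the only value token of $A_j^{x_j}$ is $t_j^{x_j}$.
  So some clause $C_i$ has no true literal.
  If it is not total, (F2) gives the same conclusion.
  All tokens of $K_i^{x_{n+i}}$ are then live, so this term is ripe, and Bob
  wins.

  \medskip
  \emph{If $\Phi$ is true, then Alice wins.}
  A switch is \defn{on} once one of its edges is marked, and a block is
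  \defn{open} once one of its switches is on.
  Whenever a switch turns on, Alice \defn{cancels} a token.
  Canceling is only bookkeeping; we translate it into moves below.
  When $s_j^x$ opens block $j$, she uses the first of these rules that applies.
  \begin{enumerate}
    \item If $j \ge 2$ and block $j-1$ has not been declared regular, she
      cancels $e_j$ and declares block $j$ \defn{escaping}.
    \item If block $j+1$ has already been opened, say by $s_{j+1}^b$, she
      cancels $g_j^b$ and declares block $j$ \defn{guessing}.
    \item Otherwise she cancels $t_j^b$ and declares block $j$ \defn{regular}.
      Here $b=x$ if the block is universal, $b$ is given by her winning QBF
      strategy if $z_j$ is existential, and $b=0$ if $j>n$.
  \end{enumerate}
  The regular blocks always form an initial segment and are opened in order, so
  Rule 3 is well defined.
  When $s_j^x$ is the second switch of its block to turn on, she cancels
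  $g_{j-1}^x$ if block $j$ is escaping, and $t_j^x$ otherwise.
  We claim that, after each round,
  \begin{equation} \label{eq:hit} \tag{$*$}
    \text{every term whose switches are all on contains a canceled token.}
  \end{equation}
  \begin{itemize}
    \item Consider $A_j^x$.
      If block $j$ is escaping or guessing, the token canceled when it opened
      lies in both of its answer terms.
      If it is regular, the token canceled when $s_j^x$ turned on lies
      in $A_j^x$.
    \item Consider $L_j^{y,x}$.
      If block $j$ is not escaping, the token canceled when it opened lies in
      this term.
      So let block $j$ be escaping.
      Then block $j-1$ is not regular: it had not been declared regular when
      block $j$ opened, and Rule 2 prevents this afterward.
      If block $j-1$ is escaping, then $e_{j-1}$ is canceled.
      If it is guessing, then $g_{j-1}^b$ is canceled, where $s_j^b$ opened
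      block $j$.
      This suffices when $x=b$.
      When $x \ne b$, token $g_{j-1}^x$ was canceled as the second switch
      $s_j^x$ turned on.
    \item Consider $K_i^x$.
      If block $n+i$ is escaping, then $e_{n+i}$ is canceled.
      Otherwise block $n+i-1$ is regular, and hence so are blocks $1,\dots,n$.
      The values chosen in Rule 3 satisfy $C_i$, so a value token of $K_i^x$ is
      canceled.
  \end{itemize}

  Alice's actual moves are as follows.
  She passes when a rule names no vertex or one that is already defused.
  \begin{enumerate}[(a)]
    \item Suppose Bob marks the edge between a token $t$ and a term $T$.
      If $t$ is live, she defuses $t$ and calls $T$ its \defn{holder}.
      Otherwise she defuses $T$.
    \item Suppose Bob turns on a switch, and she cancels token $t$.
      If $t$ is live, she defuses it.
      Otherwise she defuses its holder, if it has one.
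    \item Suppose Bob marks another edge at a switch that is already on.
      She defuses the switch.
  \end{enumerate}
  By (a) and (c), no token or switch is full and live at the end of a round.
  Now let $T$ be a term that is full at the end of a round.
  Its switches are all on, so by \eqref{eq:hit} it contains a canceled token
  $t$, and the edge $tT$ is marked.
  If $t$ was already defused when this edge was marked, Alice defused $T$
  by (a).
  Otherwise $T$ became the holder of $t$.
  This happened before $t$ was canceled, because canceled tokens are never
  live, so Alice defused $T$ by (b) when she canceled $t$.
  Either way $T$ is not live, and Alice wins.
\end{proof}

\begin{corollary} \label{cor:main}
  For every fixed $k \ge 21$, it is PSPACE-complete to decide whether Alice
  wins the edge-coloring game on a given graph $G$ with $k$ colors, and to
  decide whether $\chi'_g(G) \le k$.
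  Both statements hold even for bipartite graphs of maximum degree $k$ with
  $\chi'_g(G) \in \{k,k+1\}$.
\end{corollary}

\begin{proof}
  The game lasts at most $|E(G)|$ moves, so for each palette size up to $k$ we
  can search its game tree in polynomial space.
  For hardness, take $H$ from Theorem~\ref{thm:squad}.
  The degrees of adjacent vertices sum to at most $18 \le k-3$, and the
  vertices with $c(u)<\deg_H(u)$ all lie on one side.
  So both parts of Lemma~\ref{lem:simulate} apply.
  The resulting graph $G$ is bipartite and has polynomial size, because we only
  attach trees of size $O(k^3)$ to two copies of $H$.
  Its maximum degree is $k$, so Alice loses with fewer than $k$ colors.
  Hence $\chi'_g(G)=k$ if she wins Bomb Squad on $H$, and $\chi'_g(G)=k+1$
  otherwise.
\end{proof}

The same proof works if Bob moves first: Alice omits her opening spare move,
and Bob may use either copy of $H$.

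\begin{corollary}
  For every fixed $k \ge 21$, the vertex-coloring game with $k$ colors is
  PSPACE-complete on line graphs of bipartite graphs of maximum degree $k$.
  In particular, it is PSPACE-complete on claw-free perfect graphs of bounded
  degree.
\end{corollary}

\begin{proof}
  Take the line graphs of the instances in Corollary~\ref{cor:main}.
\end{proof}

\section{Open Problems}

Our results leave open the complexity of the edge-coloring game with $k$ colors
for $3 \le k \le 20$.
The threshold $21$ comes only from the degrees in Theorem~\ref{thm:squad}, so
sparser hard instances of Bomb Squad would lower it.
Our graphs are not planar, and we do not know whether the game remains hard on
planar graphs.
We also do not know whether one can distinguish $\chi'_g=\Delta$ from
$\chi'_g=\Delta+1$ in polynomial time on forests.

\end{document}
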